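\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\TV}{\subseteq_{TV}}
\newcommand{\C}{\mathfrak C}
\newcommand{\I}{\mathcal I}
\newcommand{\Mbar}{\overline M}
\newcommand{\Pe}{\mathbf{P_e}}
\newcommand{\Linf}{L_{\infty,\omega}}

\title{Sharp equivalents of NOTOP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Laskowski--Ulrich characterization of NOTOP for countable,
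superstable theories. NOTOP is equivalent to eni-NDOP plus countable PMOP, to
every model of size $\aleph_1$ being atomic over an independent tree of
countable models, to superstability for $\Linf$-types, and to no type ordering
a sequence of length $(2^{\aleph_0})^+$. Both cardinals are optimal. We also
prove that countable PMOP implies PMOP without assuming any form of NDOP.
For stable theories this implication fails, as does the equivalence of NOTOP
with V-DI.
\end{abstract}

\section{Introduction}

In Chapter XII of \cite{Sh}, Shelah divided the countable, superstable theories
with NDOP into two classes. In the first, there are prime models over
independent pairs, and every model is prime over an independent tree of
countable submodels \cite{SB}. In the second, arbitrary binary relations can be
encoded by choosing which instances of a fixed type to realize.

\begin{Definition}
Let $\varphi(y,z)$ be a formula of $\Linf$, with $y,z$ finite tuples of equal
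length. It {\em codes} $R\subseteq\lambda^2$ if some model of $T$ contains
tuples $(a_\alpha:\alpha<\lambda)$ such that $\varphi(a_\alpha,a_\gamma)$ holds
exactly when $R(\alpha,\gamma)$. It {\em orders} $\lambda$ if it codes the
relation $\le$ on $\lambda$, and it has the {\em order property} if it orders
every cardinal. We apply the same words to a type $p(x,y,z)$ in finitely many
variables by taking $\varphi$ to be $\exists x\bigwedge p$.

$T$ has {\em OTOP} if a single type codes all relations, and {\em linear OTOP}
if some type has the order property. The negations are {\em NOTOP} and
{\em linear NOTOP}.
\end{Definition}

Call $(M_0,M_1,M_2)$ an {\em independent triple} if $M_0\preceq M_1,M_2$ and
$M_1\ind{M_0}M_2$. A theory has {\em PMOP} if there is a constructible model
over $M_1M_2$ for every such triple, and {\em countable PMOP} if this holds for
countable triples. It has {\em V-DI} if every $\ell$-isolated type over such a
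set $M_1M_2$ is isolated.

Laskowski and Ulrich \cite{LU} studied NOTOP in the absence of NDOP. They
introduced a class $\Pe$ of regular types and proved that, for countable
superstable theories, NOTOP is equivalent to each of V-DI, linear NOTOP,
$\Pe$-NDOP plus PMOP, and $\Pe$-NDOP plus countable PMOP
\cite[Theorem 1.2]{LU}. They also proved that under NOTOP every model is atomic
over an independent tree of countable elementary substructures
\cite[Theorem 1.3]{LU}. Building on these two theorems, we prove the following.
A $\beta$-type is an $\Linf$-type of quantifier rank $\beta$
(Definition~\ref{beta}).

\begin{Theorem}\label{main}
For a countable, superstable theory $T$, these conditions are equivalent.
\begin{enumerate}
\item $T$ has NOTOP;
\item $T$ has eni-NDOP and countable PMOP;
\item Every model of size $\aleph_1$ is atomic over an independent tree of
countable elementary substructures;
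\item For every ordinal $\beta$ there is a cardinal $\mu$ such that each model
realizes at most $|A|+\mu$ many $\beta$-types over each of its subsets $A$;
\item No formula of $\Linf$ has the order property;
\item No type orders $(2^{\aleph_0})^+$.
\end{enumerate}
\end{Theorem}

Clause (2) replaces $\Pe$-NDOP by the older condition eni-NDOP, which is
strictly weaker by \cite[Example 7.2]{LU}. It extends the theorem of Laskowski
and Shelah \cite{LS} that NOTOP and eni-NDOP agree for $\omega$-stable theories.
Clause (3) is a converse to the decomposition theorem of \cite{LU}, in the first
cardinal where decomposability is not automatic. Clauses (4) and (5) extend
linear NOTOP from formulas $\exists x\bigwedge p$ to all of $\Linf$. The bound
in (6) cannot be lowered: there is a superstable theory with NOTOP in which one
type codes every relation on $2^{\aleph_0}$.

The passage from countable PMOP to PMOP was known under NDOP \cite{Sh,Hart} and
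under $\Pe$-NDOP \cite{LU}. Our proof of Theorem~\ref{main} starts by removing
these hypotheses.

\begin{Theorem}\label{pmop}
Every countable, superstable theory with countable PMOP has PMOP.
\end{Theorem}

One would like to weaken superstability to stability, both in the theorem of
\cite{LU} and in Theorem~\ref{pmop}. Neither is possible, although one of the
equivalences survives when there are enough prime models.

\begin{Theorem}\label{stable}
\begin{enumerate}
\item Some countable, stable theory has V-DI, PMOP and OTOP.
\item For each $k<\omega$, some countable, stable theory has constructible
models over all independent triples of size at most $\aleph_k$, but not over all
those of size $\aleph_{k+1}$.
\item NOTOP and linear NOTOP are equivalent for every countable, stable theory
that has $n$-existence for all $n$ (Definition~\ref{exist}).
\end{enumerate}
\end{Theorem}

\begin{center}
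{\bf $T$ is always complete, countable and stable.\\
In Sections 2--5 it is superstable, unless we say otherwise.}
\end{center}

We work in $\C^{eq}$, and lower case letters denote finite tuples.
Theorem~\ref{pmop} is proved in Section~2. In Section~3 we derive V-DI from
eni-NDOP and countable PMOP. Section~4 studies models that are atomic over an
arbitrary independent tree, and Section~5 completes the proof of
Theorem~\ref{main}. Section~6 contains Theorem~\ref{stable} and the examples.
The standard facts we use are stated in the Appendix.

\section{Countable PMOP implies PMOP}

As in \cite{Sh,Hart,LU}, we reach large models by way of countable systems of
higher dimension.

\begin{Definition}\label{exist}
For $n\ge2$, an {\em $n$-system} is a stable system of models
(Definition~\ref{system}) indexed by the proper subsets of
$n=\{0,\dots,n-1\}$. We say $T$ has {\em $n$-existence} if the isolated types
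are dense over the union of every $n$-system of countable models.
\end{Definition}

Thus $2$-existence is countable PMOP. Given an $(n+1)$-system $\Mbar$ with union
$U$, and $i\le n$, put
$$N_i=M_{(n+1)\setminus\{i\}},\qquad
A_i=\bigcup\{M_s:s\subsetneq(n+1)\setminus\{i\}\},\qquad
B_i=\bigcup_{j\ne i}N_j.$$
Then $U=N_iB_i$ and $A_i\subseteq N_i\cap B_i$. By Fact~\ref{sysfact}(2), both
$A_i$ and $B_i$ are unions of $n$-systems, the latter of
$(M_s:i\in s)$. By the same fact, $\tp(B_i/N_i)$ is finitely satisfiable in
$A_i$. In particular $A_i\TV B_i$ and $N_i\ind{A_i}B_i$.

\begin{Lemma}\label{reduce}
Assume $2$-existence and $n$-existence. To verify $(n+1)$-existence, it suffices
to consider systems in which $N_i$ is atomic over $A_i$ for $i=0,1$.
\end{Lemma}

\begin{proof}
Fix $i$. By $n$-existence, choose $P\preceq N_i$ atomic over $A_i$. Replacing
$N_i$ by $P$ gives an $(n+1)$-system with union $PB_i$, and changes no $A_j$.
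Suppose $Q$ is a countable atomic model over $PB_i$. As $N_i\ind P B_i$, we have
$PB_i\TV U$. Hence $Q$ is atomic over $U$ and $Q\ind{PB_i}N_i$, so
$Q\ind P N_i$. By $2$-existence there is an atomic model over $QN_i$, and it is
atomic over $U$. Apply this with $i=0$ and with $i=1$.
\end{proof}

The difficulty in the next proof is that $n$-existence gives density over $B_i$
together with finitely much of $N_i$, while the rest of $N_i$ may split a type
infinitely often. We deal with this by playing the faces $N_0$ and $N_1$ against
each other.

\begin{Proposition}\label{up}
If $T$ has $2$-existence and $n$-existence, then it has $(n+1)$-existence.
\end{Proposition}

\begin{proof}
Let $\Mbar$ be a countable $(n+1)$-system as in Lemma~\ref{reduce}, and fix a
consistent formula over $U$. Among the consistent formulas over $U$ implying it,
choose $\varphi(x,m)$ of least $R^\infty$-rank. Then
\begin{equation}\tag{1}
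c\ind m U\quad\text{for every $c$ realizing }\varphi(x,m).
\end{equation}
We must find an isolated type over $U$ containing $\varphi(x,m)$.

Let $w_1=m\cap N_1$. Since $A_1\TV B_1$, the type $\tp(w_1/B_1)$ is isolated.
So by $n$-existence there is a formula $\theta(x)\vdash\varphi(x,m)$ isolating a
complete type over $w_1B_1$. Let $w_0$ consist of the parameters of $\varphi$
and $\theta$ that lie in $N_0$. Put
$$C_i=\acl(w_iA_i)\subseteq N_i\quad(i=0,1),\qquad
D=C_0\cup C_1\cup N_2\cup\dots\cup N_n.$$
Then $m\subseteq D$, and $\theta$ is both over $D$ and over $w_0B_0$.

\medskip\noindent{\bf Claim 1.} If $c$ realizes $\varphi(x,m)$, then
$\tp(c/D)\vdash\tp(c/U)$.

\smallskip\noindent{\em Proof.} Let $i\in\{0,1\}$. We have
$c\ind{C_iB_i}N_i$ by (1), and $B_i\ind{C_i}N_i$, so $cB_i\ind{C_i}N_i$. This
holds for all realizations of $\varphi(x,m)$, and $C_i$ is algebraically closed.
Therefore $\tp(c/Z)\vdash\tp(c/ZN_i)$ whenever $D\subseteq Z\subseteq C_iB_i$.
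Apply this with $i=1$ and $Z=D$, and then with $i=0$ and $Z=DN_1=C_0B_0$.

\medskip
As $\tp(B_0/N_0)$ is finitely satisfiable in $A_0$, there are a countable
elementary extension $\Mbar^*$ of the system $\Mbar$ (see Lemma~\ref{elem}) and
an elementary map $j$ with domain $U$ such that $j$ fixes $N_0$ pointwise and
$j(B_0)\subseteq A_0^*$.

\medskip\noindent{\bf Claim 2.} If $c$ realizes $\theta$, then $c\ind U U^*$.

\smallskip\noindent{\em Proof.} Let $Z=w_1B_1$ and let $p_0\in S(Z)$ be the type
isolated by $\theta$. If the claim fails, then $c$ satisfies a formula
$\psi(x,e)$, with $e$ from $U^*$, that lies in no global non-forking extension
of $p_0$. These extensions have only finitely many $\psi$-definitions, and the
automorphisms fixing $Z$ permute them. So the set of $e'$ for which $\psi(x,e')$
lies in none of these extensions is definable over $Z$. Since $U\TV U^*$, it
contains some $e'$ from $U$ with $\theta(x)\wedge\psi(x,e')$ consistent. Any
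realization of this formula forks with $U$ over $Z\supseteq m$, contrary to (1).

\medskip
We have $A_0\TV A_0^*\TV B_0^*$, so $\tp(w_0/A_0^*)$ is isolated. The formula
$j(\theta)$ is over $w_0A_0^*$. By $n$-existence it has a realization
$c'\in N_0^*$ with $\tp(w_0c'/A_0^*)$ isolated. Then $\tp(w_0c'/B_0^*)$ is
isolated too. Using $n$-existence once more, choose $\chi(x)\vdash\theta(x)$
isolating a complete type over $w_0c'B_0^*$. Note that $\chi$ is over $U^*$.

\medskip\noindent{\bf Claim 3.} All realizations of $\chi$ have the same type
over $D$.

\smallskip\noindent{\em Proof.} Let $c$ realize $\chi$, and let $\sigma$ be an
automorphism of $\C$ fixing $w_0c'B_0^*$ pointwise. It is enough to show that
$\tp(\sigma c/D)=\tp(c/D)$.

The map $\sigma$ permutes $C_0$ and fixes $B_0$, $j(B_0)$ and $c'$ pointwise. So
it preserves $q'=\tp(c'/C_0\,j(B_0))$, and it commutes with $j$ on $C_0B_0$.
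Hence it preserves $j^{-1}(q')$, and also the restriction $q\in S(D)$ of that
type. Now $\theta\in q$, and $\theta$ isolates a type over $w_1B_1$. So some
automorphism $\tau$ fixing $w_1B_1$ pointwise sends a realization of $q$ to $c$.
This $\tau$ permutes $C_1$ and fixes $C_0,N_2,\dots,N_n$ pointwise, while
$\sigma$ permutes $C_0$ and fixes $C_1,N_2,\dots,N_n$ pointwise. Thus $\sigma$
and $\tau$ induce commuting permutations of $D$, and
$$\tp(\sigma c/D)=\sigma\tau(q)=\tau\sigma(q)=\tau(q)=\tp(c/D).$$

By Claims 1 and 3, $\chi$ implies a complete type $p\in S(U)$, which contains
$\varphi(x,m)$. By Claim~2, $\chi$ belongs to a non-forking extension of $p$ to
$U^*$. The Open Mapping Theorem now shows that $p$ is isolated.
\end{proof}

What remains is Shelah's induction on cardinality; compare
\cite[Theorem 3.3]{Hart} and \cite[Theorem 3.6]{LU}. We record it in a form that
also serves in Section~6.

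\begin{Lemma}[$T$ stable]\label{step}
Let $\kappa$ be uncountable. If there are constructible models over all
$n$-systems and $(n+1)$-systems of size less than $\kappa$, then there is one
over every $n$-system of size $\kappa$.
\end{Lemma}

\begin{proof}
Write the system as the union of a continuous elementary chain of smaller
$n$-systems $\Mbar^\alpha$, with unions $U^\alpha$. We build models $Q_\alpha$
with construction sequences over $U^\alpha$, each sequence extending the earlier
ones. By Fact~\ref{tv}(1), a construction sequence over $U^\alpha$ remains one
over each later $U^\gamma$ and over the whole system. The hypothesis provides
$Q_0$, and at limits we take unions. By Lemma~\ref{elem},
$Q_\alpha U^{\alpha+1}$ is the union of an $(n+1)$-system. Take $Q_{\alpha+1}$
constructible over it, and concatenate the two sequences. The union of the
$Q_\alpha$ is the model we want.
\end{proof}

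\begin{proof}[Proof of Theorem~\ref{pmop}]
By Proposition~\ref{up}, $T$ has $n$-existence for every $n$. By
Lemma~\ref{step} and induction on cardinality, for all $n$ simultaneously, there
is a constructible model over every $n$-system. The case $n=2$ is PMOP.
\end{proof}

\section{eni-NDOP and V-DI}

\begin{Definition}
A regular type $r$ is {\em eni} if $r|b$ is non-isolated for some finite $b$ on
which $r$ is based and stationary. A {\em DOP witness} for $r$ is an independent
triple $(M_0,M_1,M_2)$ of a-models such that $r\perp M_1$, $r\perp M_2$, and $r$
is based on an a-prime model over $M_1M_2$. The theory has {\em eni-NDOP} if no
eni type has a DOP witness.
\end{Definition}

The class $\Pe$ consists of the regular types that are non-orthogonal to a
non-isolated, stationary, weight one type over a finite set. It contains every
eni type, so $\Pe$-NDOP implies eni-NDOP.

\begin{Lemma}\label{small}
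\begin{enumerate}
\item Suppose $b$ is finite and $\stp(e/b)$ is regular but not eni. Then
$\tp(e/b)$ is isolated.
\item Suppose $M\subseteq A$ is a model, $\tp(e/A)$ is $\ell$-isolated, and
$e\ind M A$. Then $e\in M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $e'$ realize $\stp(e/b)$ with $e\ind b e'$. Then $\tp(e/be')$ is
stationary, hence isolated. Apply the Open Mapping Theorem.

(2) A formula in $\tp(e/A)$ that decides all instances of $x=y$ over $A$ has a
solution in $M$, and this solution must be $e$.
\end{proof}

\begin{Proposition}\label{eni}
If $T$ has eni-NDOP and countable PMOP, then it has V-DI.
\end{Proposition}

\begin{proof}
Suppose not. By Fact~\ref{reg}(1), there are an independent triple
$(M_0,M_1,M_2)$ of a-models and a tuple $c$ whose type over $U=M_1M_2$ is
$\ell$-isolated but not isolated. Among the finite $d$ with $\tp(d/U)$ isolated
and $\tp(cd/U)$ $\ell$-isolated, choose one that minimizes $R^\infty(c/Ud)$.

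By Theorem~\ref{pmop} there is a constructible model $P$ over $U$, and we may
assume $d\in P$. It is prime over $Ud$ by Fact~\ref{iso}(3), so we may also
assume that it lies in a model that is $\ell$-atomic over $Udc$. Then $Pc$ is
$\ell$-atomic over $U$. Let $N$ be an $\ell$-atomic model over $Pc$. By
transitivity $N$ is $\ell$-atomic over $U$. Since $c\notin P$, there is
$e\in N\setminus P$ with $r=\tp(e/P)$ regular. By Lemma~\ref{small}(2), $e$
forks with $c$ over $P$.

\medskip\noindent{\bf Claim.} The type $r$ is not eni.

\smallskip\noindent{\em Proof.} If $r\not\perp M_i$ for some $i\in\{1,2\}$, then
Fact~\ref{reg}(4) gives $h\in N\setminus M_i$ with $h\ind{M_i}P$. This
contradicts Lemma~\ref{small}(2), as $\tp(h/U)$ is $\ell$-isolated. Moreover,
$r$ is based on a finite tuple from $P$, whose type over $U$ is isolated, and
such a tuple lies in an a-prime model over $U$. So $r$ has a DOP witness.

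\medskip
Choose a finite $d'$ with $d\subseteq d'\subseteq P$ such that $r$ is based on
$d'$ and $c$ forks with $d'e$ over $Ud$. By Fact~\ref{reg}(2), there is a finite
$m\subseteq U$ with $\tp(d'e/m)\vdash\tp(d'e/U)$. Hence
$\tp(e/d'm)\vdash\tp(e/d'U)$. The first of these types is isolated, by the Claim
and Lemma~\ref{small}(1). As $\tp(d'/U)$ is isolated, so is $\tp(d'e/U)$. But
$\tp(cd'e/U)$ is $\ell$-isolated and $R^\infty(c/Ud'e)<R^\infty(c/Ud)$,
contradicting the choice of $d$.
\end{proof}

\section{Tree decompositions and infinitary types}

An {\em independent tree} is a family of models $(M_\eta:\eta\in I)$, indexed by
a non-empty $I\subseteq{\rm Ord}^{<\omega}$ closed under initial segments, such
that for each $\eta$ with predecessor $\eta^-$,
$$M_{\eta^-}\preceq M_\eta\quad\text{and}\quad
M_\eta\ind{M_{\eta^-}}\bigcup\{M_\nu:\nu\text{ does not extend }\eta\}.$$
For $J\subseteq I$ write $M_J=\bigcup_{\eta\in J}M_\eta$. Subtrees are non-empty
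and closed under initial segments. If $J$ is a subtree, a {\em cone over $J$}
consists of a minimal node of $I\setminus J$ and all its extensions in $I$. The
cone is {\em attached} at the predecessor of that node. Adding nodes one at a
time shows that $M_J\TV M_I$, and that the sets $M_H$, for $H$ a cone over $J$,
are independent over $M_J$.

\medskip
{\bf In this section, $N$ is atomic over $M_I$, where $(M_\eta:\eta\in I)$ is an
independent tree of countable elementary substructures of $N$.}
\medskip

For any $A\subseteq N$, collecting the parameters of isolating formulas gives a
subtree $J$ of size at most $|A|+\aleph_0$ with $A$ atomic over $M_J$. Then
$\tp(A/M_J)\vdash\tp(A/M_I)$, and so $A\ind{M_J}M_I$.

\subsection{Counting types}

\begin{Definition}\label{beta}
For structures $\mathcal A,\mathcal B$, write
$(\mathcal A,a)\equiv_\beta(\mathcal B,b)$ if $a,b$ have the same
quantifier-free type and, for every $\gamma<\beta$, each finite tuple $a'$ from
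$\mathcal A$ is matched by some $b'$ from $\mathcal B$ with
$(\mathcal A,aa')\equiv_\gamma(\mathcal B,bb')$, and conversely. Tuples $c,c'$
from a model $N$ have the same {\em $\beta$-type over $A$} if
$(N,ac)\equiv_\beta(N,ac')$ for all finite $a$ from $A$.
\end{Definition}

Formulas of $\Linf$ of quantifier rank at most $\beta$ respect $\equiv_\beta$.
In a fixed language there is only a set of $\equiv_\beta$-classes.

Enumerate each $M_\eta$ as an $\omega$-sequence $\bar m_\eta$, and label $\eta$
by $\tp(\bar m_{\eta\restriction0},\dots,\bar m_\eta)$. Let $\I$ be the
structure on $I$ with the predecessor function (fixing the root) and a unary
predicate for each possible label. We view each cone as a structure in the same
way. Since types over models are stationary, a label-preserving isomorphism
$K\to K'$ of subtrees induces an elementary map $M_K\to M_{K'}$.

\begin{Lemma}\label{fv}
Let $K,K'$ be enumerated finite subtrees with $(\I,K)\equiv_\beta(\I,K')$.
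Suppose $c,c'$ are from $N$, $\tp(c/M_K)$ is isolated, and the induced map sends
it to $\tp(c'/M_{K'})$. Then $(N,c)\equiv_\beta(N,c')$.
\end{Lemma}

\begin{proof}
Use induction on $\beta$. Clearly $\tp(c)=\tp(c')$. Given $\gamma<\beta$ and $d$
from $N$, choose a finite subtree $L\supseteq K$ with $\tp(cd/M_L)$ isolated.
Extend $K'$ to $L'$ with $(\I,L)\equiv_\gamma(\I,L')$, and let
$g:M_L\to M_{L'}$ be the induced map. As $M_{K'}\TV M_{L'}$, we have
$g(\tp(c/M_L))=\tp(c'/M_{L'})$. So the isolated type $g(\tp(cd/M_L))$ is
realized by $c'd'$ for some $d'$ from $N$. By induction
$(N,cd)\equiv_\gamma(N,c'd')$. The other direction is symmetric.
\end{proof}

\begin{Proposition}\label{count}
For each $\beta$ there is a cardinal $\mu$, depending only on $T$ and $\beta$,
such that $N$ realizes at most $|A|+\mu$ many $\beta$-types over any
$A\subseteq N$.
\end{Proposition}

\begin{proof}
Let $\mu\ge2^{\aleph_0}$ bound the number of $\equiv_\beta$-classes of labelled
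trees with a distinguished finite tuple. Choose a subtree $J$ of size at most
$|A|+\aleph_0$ with $A$ atomic over $M_J$, and put $E=AM_J$. For each $c$ from
$N$, choose a finite subtree $K$ with $c\ind{EM_K}M_I$. Let $H_1,\dots,H_k$ be
the cones over $J$ that meet $K$, and enumerate each $K\cap H_l$. We attach to
$c$ the following data:
\begin{enumerate}
\item[(a)] the nodes of $J$ at which $H_1,\dots,H_k$ are attached;
\item[(b)] the $\equiv_\beta$-class of each $(H_l,K\cap H_l)$;
\item[(c)] the type of $c\,(\bar m_\eta:\eta\in K\setminus J)$ over $E$.
\end{enumerate}
Items (a) and (b) determine the type of $(\bar m_\eta:\eta\in K\setminus J)$
over $M_J$. As $\tp(A/M_J)\vdash\tp(A/M_I)$, they determine its type over $E$.
By superstability they leave at most $|A|+2^{\aleph_0}$ possibilities for (c).
So there are at most $|A|+\mu$ possible sets of data.

Suppose $c'$, with $K'$ and $H_1',\dots,H_k'$, has the same data as $c$. Let $a$
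be a finite tuple from $A$. By transitivity $ac\ind{M_{J\cup K}}M_I$, so
$\tp(ac/M_{J\cup K})$ is isolated by the Open Mapping Theorem. Choose a finite
subtree $L\subseteq J$, containing the nodes in (a), such that
$\tp(ac/M_{L\cup(K\setminus J)})$ is isolated.

The finite injection $H_l\mapsto H_l'$ extends to a permutation of the cones
over $J$ that preserves both the node of attachment and the
$\equiv_\beta$-class. Answer moves in $J$ by the identity, and moves in a cone
by moves in its image. This shows
$$(\I,L,K\setminus J)\equiv_\beta(\I,L,K'\setminus J).$$
By (c) and Lemma~\ref{fv}, $(N,ac)\equiv_\beta(N,ac')$.
\end{proof}

\subsection{Lengths of orders}

The next proof refines the exchange of independent parameters used in
\cite[Theorem 6.4]{LU}. It works for any tree and avoids the Erd\H os--Rado
theorem.

\begin{Proposition}\label{length}
Let $\kappa$ be regular and uncountable, and suppose $N$ realizes fewer than
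$\kappa$ types over each of its subsets of size less than $\kappa$. Let
$(a_\alpha:\alpha<\kappa)$ be tuples from $N$. If $N$ realizes
$p(x,a_\alpha,a_\gamma)$ for all $\alpha<\gamma$, then it does so for some
$\alpha>\gamma$.
\end{Proposition}

\begin{proof}
Put $A_\alpha=\bigcup_{\gamma<\alpha}a_\gamma$. Choose finite sets
$F_\alpha\subseteq A_\alpha$ and finite subtrees $K_\alpha$ with
$a_\alpha\ind{F_\alpha M_{K_\alpha}}A_\alpha M_I$. Choose a continuous chain of
subtrees $J_\alpha$ of size less than $\kappa$ such that
$K_\alpha\subseteq J_{\alpha+1}$ and $A_\alpha$ is atomic over $M_{J_\alpha}$.
By Fodor's Lemma there are $\delta<\kappa$ and a stationary set $S$ of limit
ordinals above $\delta$ such that $F_\alpha\subseteq A_\delta$ and
$K_\alpha\cap J_\alpha\subseteq J_\delta$ for all $\alpha\in S$. Put
$E=A_\delta M_{J_\delta}$.

For $\alpha\in S$, let $I_\alpha$ be the union of the cones over $J_\delta$ that
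meet $K_\alpha$. These sets are disjoint, because the root of a cone meeting
both $K_\gamma$ and $K_\alpha$, with $\gamma<\alpha$, would lie in
$K_\alpha\cap J_\alpha\subseteq J_\delta$. Let $I_*$ be the rest of $I$. Since
$A_\delta\ind{M_{J_\delta}}M_I$, the sets $M_{I_\alpha}$ and $M_{I_*}$ are
independent over $E$. Also $a_\alpha\ind{EM_{I_\alpha}}A_\alpha M_I$. Adding the
$a_\alpha$ in increasing order, we find that
\begin{equation}\tag{2}
\{a_\alpha M_{I_\alpha}:\alpha\in S\}\cup\{M_{I_*}\}
\quad\text{is independent over }E.
\end{equation}

Say a strong type over $E$ {\em occurs at} $\alpha\in S$ if it is
$\stp(a_\alpha r/E)$ for some $r$ from $M_{I_\alpha}$. Call it {\em rare} if it
occurs at fewer than $\kappa$ places. Since $E$ lies in an elementary
substructure of size less than $\kappa$, fewer than $\kappa$ strong types occur
at all. By regularity there are $\alpha<\gamma$ in $S$ at which no rare type
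occurs.

Let $d\in N$ realize $p(x,a_\alpha,a_\gamma)$. Its type over
$a_\alpha a_\gamma M_I$ is isolated by a formula
$\theta(x,a_\alpha r,a_\gamma s,t)$, with $r$ from $M_{I_\alpha}$, $s$ from
$M_{I_\gamma}$, and $t$ from $M_X$ for a finite $X\subseteq I$ disjoint from
$I_\alpha\cup I_\gamma$. Choose $\alpha'>\gamma'$ in $S$, with $I_{\alpha'}$ and
$I_{\gamma'}$ disjoint from $X$, such that $\stp(a_\alpha r/E)$ occurs at
$\alpha'$ and $\stp(a_\gamma s/E)$ occurs at $\gamma'$. Let $r',s'$ witness
this. By (2),
$$\tp(a_{\alpha'}r',a_{\gamma'}s',t)=\tp(a_\alpha r,a_\gamma s,t).$$
So $\theta(x,a_{\alpha'}r',a_{\gamma'}s',t)$ has a solution in $N$, and every
solution realizes $p(x,a_{\alpha'},a_{\gamma'})$.
\end{proof}

\section{Equivalents of NOTOP}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite[Theorem 1.2]{LU}, NOTOP implies $\Pe$-NDOP and PMOP, which gives
$(1)\Rightarrow(2)$. By the same theorem V-DI implies NOTOP, so
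$(2)\Rightarrow(1)$ follows from Proposition~\ref{eni}.

Assume (1). By \cite[Theorem 1.3]{LU}, every model satisfies the hypothesis of
Section~4. This gives (3), and Proposition~\ref{count} gives (4). As $T$ is
stable in $2^{\aleph_0}$, Proposition~\ref{length} applies with
$\kappa=(2^{\aleph_0})^+$ and gives (6).

$(3)\Rightarrow(1)$: If $T$ has OTOP, some type $p$ has the order property. By
Fact~\ref{em}, $p$ orders $\omega_1$ in a model of size $\aleph_1$ that realizes
only countably many types over each countable subset. By
Proposition~\ref{length} with $\kappa=\aleph_1$, this model violates (3).

$(4)\Rightarrow(5)$: Suppose $\varphi$ has quantifier rank $\beta$ and the order
property, and let $\mu$ be any infinite cardinal. Take a linear order $X$ of
size greater than $\mu$ with a dense subset $X_0$ of size $\mu$. In the model
given by Fact~\ref{em}, the $a_i$ for $i\in X$ have distinct $\beta$-types over
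$\bigcup_{j\in X_0}a_j$. So (4) fails.

Finally, each of (5) and (6) implies (1) by definition.
\end{proof}

\section{Some context from stable theories}

Here $T$ is only assumed to be stable. We begin with Theorem~\ref{stable}(3),
whose proof uses neither regular types nor trees.

\begin{Proposition}
If $T$ has $n$-existence for all $n$ and has linear OTOP, then it has OTOP.
\end{Proposition}

\begin{proof}
Let $p$ have the order property. Take the model $N$ of Fact~\ref{em} over the
order $\omega+\mathbb Q+\omega^*$. For finite $s\subseteq\mathbb Q$, let $N_s$
be the Skolem hull of $\{a_i:i\in\omega\cup s\cup\omega^*\}$, enumerated
uniformly by terms. For $i<j$, the model $N_{\{i,j\}}$ realizes $p(x,a_i,a_j)$.

Suppose $s$ is a non-empty interval of a finite set $t\subseteq\mathbb Q$. By
indiscernibility we may slide the points of $t$ below $s$ into $\omega$, and
those above $s$ into $\omega^*$. So by finite satisfiability
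\begin{equation}\tag{3}
N_s\ind{N_{<s}}\bigcup\{N_{s'}:s'\subseteq t,\ s'\not\supseteq s\}.
\end{equation}
Now take $u<j<i<v$ in $\mathbb Q$, with $u,v$ finite sets. Let $\Gamma$ be the
complete bipartite graph between $u\cup\{i\}$ and $v\cup\{j\}$, with the edge
$\{i,j\}$ removed.

\medskip\noindent{\bf Claim.} The $N_s$, for $s$ empty, a vertex, or an edge of
$\Gamma$, form a stable system.

\smallskip\noindent{\em Proof.} We use Fact~\ref{sysfact}(1), listing the sets
that contain $i$ last. Vertices are handled by (3). The rows of the array
$(N_{\{k,l\}}:k\in u,\ l\in v\cup\{j\})$ come from an infinite indiscernible
sequence, and so do the columns. By stability both may be permuted. So for an
edge of this array we may assume $k=\max u$ and $l=j$, and (3) applies.
Likewise, the columns $(N_{\{k,l\}}:k\in u\cup\{i\})$, for $l\in v$, may be
permuted over $N_{u\cup\{j,i\}}$. So for an edge $\{i,l\}$ we may assume
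$l=\min v$, and (3) applies again.

\medskip
Let $R\subseteq\lambda^2$. View it as a bipartite graph between $\lambda$ and a
copy $\{\gamma':\gamma<\lambda\}$. Form a stable system with
$M_\emptyset=N_\emptyset$, a copy of $N_{\{0\}}$ at each vertex, and a copy of
$N_{\{0,1\}}$ at each edge $\{\alpha,\gamma'\}$, where $\alpha$ plays the role
of $0$. Let $U$ be its union, and let $b_\alpha,b_{\gamma'}$ be the copies of
$a_0$. If $R(\alpha,\gamma)$ holds, then $p(x,b_\alpha,b_{\gamma'})$ is realized
in $U$. If it fails, then by the Claim and Fact~\ref{sysfact}(3), every finite
part of the system maps elementarily into $N$ with $b_\alpha\mapsto a_i$ and
$b_{\gamma'}\mapsto a_j$. Since $N$ omits $p(x,a_i,a_j)$, no consistent formula
over $U$ implies $p(x,b_\alpha,b_{\gamma'})$.

It remains to find an atomic model over $U$, for in it the tuples
$b_\alpha b_{\alpha'}$ will code $R$. List the remaining finite sets $s$ of
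vertices in order of size. Choose each $M_s$ countable, atomic over $M_{<s}$,
and independent over $M_{<s}$ from the models chosen earlier. By
Facts~\ref{sysfact} and \ref{tv}, $M_s$ is atomic over the union of those
models. The union of all the $M_s$ is therefore an atomic model over $U$.
\end{proof}

The first example proves Theorem~\ref{stable}(1) and the optimality of
Theorem~\ref{main}(6). Torsors with distinguished cosets also appear in
\cite[Example 7.2]{LU}.

\begin{Example}
There are countable theories $T_2$ and $T_\infty$, both with V-DI and PMOP, such
that $T_2$ is superstable and has a type coding every relation on
$2^{\aleph_0}$, while $T_\infty$ is stable and has OTOP.
\end{Example}

Let $\iota\in\{2,\infty\}$. A model of $T_\iota$ consists of:
\begin{itemize}
\item an $\mathbb F_2$-vector space $G$ with subspaces
$G=G_0\supseteq G_1\supseteq\cdots$, where $[G_n:G_{n+1}]=\iota$;
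\item a map from a set $Y$ onto an infinite set $E$, and an action of $G$ on $Y$
that is regular on each fiber;
\item $G$-equivariant maps $h_n:Y\to G/G_n$, compatible with the projections
$G/G_{n+1}\to G/G_n$.
\end{itemize}
Consider the reduct in which $G_n,h_n$ are kept only for $n\le r$. Choosing in
each fiber a point where $h_r$ vanishes identifies $Y$ with $E\times G$. Such a
choice extends from any submodel. The pure set $E$ and the filtered space
$(G,G_1,\dots,G_r)$ are $\omega$-stable and eliminate quantifiers. It follows
that $T_\iota$ is complete, model complete and stable.

In $T_2$, the type over a model $M$ of an element of $G$ or $Y$ outside $M$ is
determined by its image in $\varprojlim G/G_n$ and, for $Y$, by its fiber if
that fiber meets $M$. So there are at most $|M|+2^{\aleph_0}$ types, and $T_2$
is superstable.

Given an independent triple, define $N$ by
$$G(N)=G(M_1)+G(M_2),\qquad E(N)=E(M_1)\cup E(M_2),$$
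and $Y(N)=(Y(M_1)\cup Y(M_2))+G(N)$. This is a model, so $N\preceq\C$. It lies
in $\dcl(M_1M_2)$, which gives PMOP. Each real element of $N$ is either in
$M_1M_2$ or of the form $y+z$ with $y,z\in M_1M_2$. An $\ell$-isolated type of a
real element contains a formula deciding all instances of $x=y$ and $x=y+z$, and
that formula has a solution in $N$. Hence $N$ is the only $\ell$-atomic model
over $M_1M_2$, and V-DI holds.\footnote{The formulation of V-DI by
$V$-domination in \cite{LU} holds as well. In a stable theory, a type over
$M_1M_2$ that is not $\ell$-isolated has, by compactness, two extensions over
some elementary extension of the triple. By Fact~\ref{tv}(2) one of them forks,
so the type is not $V$-dominated.}

Now let $R\subseteq\lambda^2$, where $\lambda$ is any infinite cardinal if
$\iota=\infty$, and $\lambda=2^{\aleph_0}$ if $\iota=2$. Let $H$ be an
$\mathbb F_2$-space of dimension $\lambda$ in the first case and of dimension
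$1$ in the second. Put $\widehat G=H^\omega$. Let $G$ consist of the finitely
supported sequences, and $G_n$ of those in $G$ that vanish below $n$. As
$\dim\widehat G/G\ge\lambda$, we can choose $a_\alpha,b_\alpha\in\widehat G$
$(\alpha<\lambda)$ linearly independent modulo $G$. Let $Y$ be the union of the
cosets
$$a_\alpha+G,\qquad b_\alpha+G,\qquad
a_\alpha+b_\gamma+G\ \text{ for }(\alpha,\gamma)\in R.$$
With $E=Y/G$ and $h_n$ given by truncation, this is a model of $T_\iota$. It
realizes
$$\{h_n(x)=h_n(a_\alpha)+h_n(b_\gamma):n<\omega\}$$
if and only if $a_\alpha+b_\gamma\in Y$, that is, if and only if
$R(\alpha,\gamma)$. So the pairs $a_\alpha b_\alpha$ code $R$. Note that $T_2$
has NOTOP, by \cite[Theorem 1.2]{LU}.

\medskip
The second example proves Theorem~\ref{stable}(2). The use of torsors indexed by
finite sets comes from Hart and Shelah \cite{HS}. Here polynomial interpolation
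hides the obstruction from every finite tuple.

\begin{Example}
For each $k<\omega$ there is a countable, stable theory in which PMOP holds up
to $\aleph_k$ and fails at $\aleph_{k+1}$.
\end{Example}

Put $m=k+3$, and write $u-e$ for $u\setminus\{e\}$. A model consists of:
\begin{itemize}
\item an algebraically closed field $F$ of characteristic $0$, and an $F$-vector
space $G$ with linearly independent functionals $\pi_n:G\to F$ $(n<\omega)$;
\item for each $n$, a sort partitioned into sets $W^n_v$ $(v\in[F]^{m-1})$, on
each of which the additive group of polynomials of degree at most $n$ acts
regularly;
\item a sort partitioned into sets $Y_u$ $(u\in[F]^m)$, on each of which $G$
acts regularly;
\item for each $n$, maps $h_n:Y_u\times\prod_{e\in u}W^n_{u-e}\to F$, uniform in
$u$, satisfying
$$h_n\bigl(y+g,(w_e+f_e)_{e\in u}\bigr)
=h_n\bigl(y,(w_e)_{e\in u}\bigr)+\pi_n(g)+\sum_{e\in u}f_e(e).$$
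\end{itemize}
Let $L_r$ be the sublanguage that keeps $\pi_n,W^n,h_n$ only for $n\le r$.
Choose base points in the $W^n_v$, and then base points in the $Y_u$ at which
$h_0,\dots,h_r$ vanish. Such a choice extends from any submodel. It identifies
the $L_r$-reduct with a fixed structure interpreted in
$(F,G,\pi_0,\dots,\pi_r)$, and $G$ splits as $F^{r+1}$ plus an infinite
dimensional space with no further structure. So the theory is complete and
stable. Moreover, a submodel $N$ of $\C$ is elementary provided the
$F(N)$-independent subsets of $G(N)$ remain independent over $F(\C)$.

Translating each $W^n_v$ by a polynomial $f^n_v$ and each $Y_u$ by a vector
$g_u$, while fixing $F$ and $G$, is an $L_r$-automorphism whenever
\begin{equation}\tag{4}
\pi_n(g_u)+\sum_{e\in u}f^n_{u-e}(e)=0
\end{equation}
for all $u$ and all $n\le r$.

\medskip\noindent{\bf Claim 1.} The theory has $j$-existence for $2\le j<m$.

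\begin{proof}
Let $U$ be the union of a $j$-system. Put $F^\circ=F\cap\acl(U)$ and
$G^\circ=G\cap\acl(U)$. Call a finite subset of $F^\circ$ {\em old} if it lies
in one model of the system, and {\em new} otherwise. A new $m$-set contains an
element outside each of the $j<m$ maximal models, so it has a new
$(m-1)$-subset.

For $v,u\subseteq F^\circ$ choose points $w^n_v\in W^n_v$ and $y_u\in Y_u$,
taking them from $U$ when $v$ or $u$ is old. For new $u$, arrange by saturation
that $h_n(y_u,(w^n_{u-e})_e)=0$ for all $n$. These points, with $F^\circ$ and
$G^\circ$, generate a submodel $N\supseteq U$. It is elementary, because the
coordinates of a vector with respect to an independent tuple are definable from
them.

We show that $N$ is atomic over $UF^\circ G^\circ$. By the Open Mapping Theorem
it is then atomic over $U$. It suffices to treat tuples
$$(y_u:u\in S),\qquad(w^n_v:v\in S',\ n\le r),$$
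where $S$ and $S'$ are finite families of new sets, $S'$ contains every new
$(m-1)$-subset of a member of $S$, and $r\ge|S|$. Consider the formula which
places each variable in the right fiber and says that $h_n$ vanishes for all
$u\in S$ and $n\le r$, with the old $w^n_v$ as parameters.

Any solution is obtained from our tuple by translations $g_u$ $(u\in S)$ and
$f^n_v$ $(v\in S',\ n\le r)$. Put $f^n_v=0$ for $v\notin S'$. Then (4) holds for
$u\in S$ and $n\le r$. For each $n>r$ we can choose the $f^n_v$ $(v\in S')$ so
that (4) holds for all $u\in S$. Indeed, each $u\in S$ has a subset in $S'$, and
the values $f^n_v(e)$ with $v\cup\{e\}\in S$ can be prescribed freely, since
$n>|S|$. Given $r'\ge r$, solve (4) for $n\le r'$ and $u\notin S$ by choosing
$g_u$, with $g_u=0$ when $u$ is old. The result is an $L_{r'}$-automorphism that
fixes $U$, $F$ and $G$ and carries our tuple to the given solution. As $r'$ is
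arbitrary, the formula isolates a complete type.
\end{proof}

By Lemma~\ref{step} and induction on $l$, there are constructible models over
all $j$-systems of size at most $\aleph_l$ whenever $j\ge2$ and $j+l\le k+2$. In
particular PMOP holds up to $\aleph_k$.

\medskip\noindent{\bf Claim 2.} Let $(M_0,M_1,M_2)$ be an independent triple
with $|F(M_0)|=\aleph_{k+1}$, and suppose there are $a\in F(M_1)\setminus M_0$
and $b\in F(M_2)\setminus M_0$. Then no model is constructible over $U=M_1M_2$.

\begin{proof}
Suppose $N$ is. For each $v\in[F(M_0)]^k$, choose a countable closed set
$C(v)\subseteq N$ (Fact~\ref{iso}(3)) that meets $W^n_{v\cup\{a,b\}}$ for every
$n$. Let $f(v)$ be the countable set of all $e\in F(M_0)$ that belong to some
$u$ with $Y_u\cap C(v)\ne\emptyset$. By Kuratowski's free set theorem
\cite{EHMR}, there is $z\in[F(M_0)]^{k+1}$ with $e\notin f(z-e)$ for all
$e\in z$. Put $u=z\cup\{a,b\}$ and $C=\bigcup_{e\in z}C(z-e)$.

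The set $UC$ is disjoint from $Y_u$, but contains a point
$w^n_e\in W^n_{u-e}$ for every $n$ and every $e\in u$. As $C$ is closed, $N$ is
atomic over $UC$. Take $y\in Y_u(N)$, and let $\theta$ be an $L_r$-formula
isolating $\tp(y/UC)$. If $\pi_n(g)=0$ for all $n\le r$, then translating $Y_u$
alone by $g$ is an $L_r$-automorphism over $UC$, so $y+g$ satisfies $\theta$.
But $h_{r+1}(y+g,(w^{r+1}_e)_e)$ is zero for some such $g$ and non-zero for
others, a contradiction.
\end{proof}

Two questions about countable, stable theories remain. We do not know whether
V-DI implies PMOP, nor whether NOTOP implies linear NOTOP without the hypothesis
of $n$-existence.

\appendix
\section{Appendix}

\subsection{Isolation and TV-subsets}

A type $p\in S(A)$ is {\em $\ell$-isolated} if for each $\varphi(x,y)$ some
formula in $p$ implies the $\varphi$-part of $p$. A set is {\em atomic}
({\em $\ell$-atomic}) over $A$ if its finite tuples have isolated
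($\ell$-isolated) types over $A$. A {\em construction sequence} over $A$ is a
sequence of real elements, each with an isolated type over $A$ and its
predecessors. We write $A\TV B$ if $A\subseteq B$ and every formula over $A$
with a solution in $B$ has one in $A$. The next three facts hold for countable
stable theories; see \cite[Chapters III, IV and XII]{Sh} and the Appendix of
\cite{LU}.

\begin{Fact}\label{tv}
\begin{enumerate}
\item If $A\TV B$, a formula isolating a type over $A$ also isolates one over
$B$, and a construction sequence over $A$ is one over $B$. In particular
$C\ind A B$ whenever $C$ is atomic over $A$.
\item If $A\TV B$, then $\tp(B/A)$ is stationary.
\item If $M\subseteq A$ is a model and $A\ind M B$, then $A\TV AB$.
\end{enumerate}
\end{Fact}

\begin{Fact}[Open Mapping Theorem]
For $A\subseteq B$, restriction is an open map from
$\{q\in S(B):q\text{ does not fork over }A\}$ onto $S(A)$. In particular, if
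$c\ind A B$ and $\tp(c/B)$ is isolated, then so is $\tp(c/A)$.
\end{Fact}

\begin{Fact}\label{iso}
\begin{enumerate}
\item For countable $A$, the isolated types are dense over $A$ iff there is an
atomic model over $A$ iff there is a constructible one. In that case they are
also dense over $Aw$ whenever $\tp(w/A)$ is isolated.
\item There is an $\ell$-atomic model over every set. Atomicity and
$\ell$-atomicity are transitive.
\item Let $N$ be constructible over $A$. Fix a construction sequence and an
isolating formula for each of its terms. Call a set of terms {\em closed} if it
contains all parameters outside $A$ of the formulas of its members. Every finite
(countable) set of terms lies in a finite (countable) closed set, and $N$ is
constructible, hence atomic, over $AC$ for each closed $C$. Consequently $N$ is
prime over $Ad$ for every finite $d$ from $N$.
\end{enumerate}
\end{Fact}

\subsection{Stable systems}

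\begin{Definition}\label{system}
Let $I$ be a family of finite sets closed under subsets. Let $(M_s:s\in I)$ be
models with $M_s\preceq M_t$ for $s\subseteq t$, and put
$M_{<s}=\bigcup_{t\subsetneq s}M_t$. The family is a {\em stable system} if
$M_s\ind{M_{<s}}\bigcup\{M_t:t\not\supseteq s\}$ for every $s$.
\end{Definition}

The following is from \cite[Section XII.2]{Sh}. The converse direction of (2)
holds because finitely satisfiable types do not fork, and (3) follows from (2)
and Fact~\ref{tv}(2).

\begin{Fact}\label{sysfact}
\begin{enumerate}
\item A family as above is a stable system if, for some well-ordering of $I$
extending inclusion, each $M_s$ is independent over $M_{<s}$ from the earlier
models.
\item It is a stable system iff the following holds. Whenever $t\in I$ and
$\models\varphi(a_1,\dots,a_k)$ with $a_l\in M_{s_l}$, there are
$a_l'\in M_{s_l\cap t}$ with $\models\varphi(a_1',\dots,a_k')$ and with
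$a_l'=a_l$ when $s_l\subseteq t$.
\item If $f_s:M_s\to M_s'$ are compatible isomorphisms between the members of
two stable systems, then $\bigcup_s f_s$ is elementary.
\end{enumerate}
\end{Fact}

We regard an $n$-system as a structure by taking a model of the same size that
contains it and adding a predicate for each $M_s$. Elementary extensions and
substructures of systems are meant in this sense. By Fact~\ref{sysfact}(2), they
are again $n$-systems.

\begin{Lemma}\label{elem}
Let $\Mbar\preceq\Mbar^*$ be $n$-systems with unions $U,U^*$. Then $U\TV U^*$.
If $Q$ is an atomic model over $U$, then placing $M_s$ at $s$, $M_s^*$ at
$s\cup\{n\}$, and $Q$ at $\{0,\dots,n-1\}$ gives an $(n+1)$-system.
\end{Lemma}

\begin{proof}
Elementarity gives $U\TV U^*$, and hence $Q\ind U U^*$. Fix $s$ and let
$Z=\bigcup\{M_t:t\not\supseteq s\}$. The type $\tp(M_s^*Z^*/U)$ is finitely
satisfiable in $M_sZ$, so $M_s^*\ind{M_sZ^*}U$. Together with
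$M_s^*\ind{M^*_{<s}}Z^*$, this yields $M_s^*\ind{M_sM^*_{<s}}UZ^*$. Now apply
Fact~\ref{sysfact}(1), listing first the $M_s$, then the $M_s^*$, and then $Q$.
\end{proof}

\subsection{Regular types and indiscernibles}

Parts (1) and (2) below are contained in Lemma~2.6 and Fact~2.5 of \cite{LU}.
Parts (3) and (4) follow from Propositions 8.3.2 and 8.3.6 of \cite{Pillay},
since an a-model is an $na$-substructure of each of its elementary extensions.

\begin{Fact}[$T$ superstable]\label{reg}
\begin{enumerate}
\item V-DI holds if it holds for independent triples of a-models.
\item If $(M_0,M_1,M_2)$ is such a triple and $\tp(c/M_1M_2)$ is
$\ell$-isolated, then $\tp(c/m)\vdash\tp(c/M_1M_2)$ for some finite
$m\subseteq M_1M_2$.
\item If $P\preceq N$ and $P\ne N$, then $\tp(e/P)$ is regular for some
$e\in N\setminus P$.
\item Suppose $M\preceq P\preceq N$, with $M$ an a-model. If some $e\in N$ has
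$\tp(e/P)$ regular and non-orthogonal to $M$, then $h\ind M P$ for some
$h\in N\setminus M$.
\end{enumerate}
\end{Fact}

The last fact is Morley's method of building Ehrenfeucht--Mostowski models that
omit types; see \cite[Section VII.5]{Sh} and \cite{Sh72}. Its final sentence is
from \cite{Morley}.

\begin{Fact}\label{em}
Suppose $\varphi\in\Linf$ has the order property. There is a Skolemization of
$T$ and of a fragment containing $\varphi$ such that, for every linear order
$X$, some model is the Skolem hull of indiscernibles $(a_i:i\in X)$ with
$\varphi(a_i,a_j)$ iff $i\le j$. If $\varphi\in L_{\omega_1,\omega}$, the
expanded language can be taken countable. If moreover $X$ is well-ordered, the
model realizes only countably many types over each countable subset.
\end{Fact}

\end{document}
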